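\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}[1]{\underline{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Alt}{Alt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\begin{document}
\title{Tunnelling Relations for Four-Legged Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Kneissler showed that two rungs can be carried from one ladder of a connected tri-/univalent graph to another, if the ladders are strongly connected and Vogel's elements $x_n$ are set to zero. We remove the connectivity hypothesis, which answers a question of his, and we lift the relation to the spaces defined by (AS) and (IHX) alone. Our relations apply to arbitrary four-legged subgraphs of mixed symmetry, and one of them allows a ladder to shrink to a single edge. It follows that Vogel's cubic relation for simple Lie algebras holds among connected graphs after multiplication by one element of degree three.
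\end{abstract}

\section{Introduction}

Primitive Vassiliev invariants are governed by the spaces $B(u)$ of connected tri-/univalent graphs with coloured legs, modulo (AS) and (IHX); see \cite{BN}. These relations are local, but some of their consequences are not. Vogel \cite{V1} observed that an antisymmetric three-legged subgraph can be taken out of a connected graph and put back at any vertex. Such subgraphs form a commutative algebra $\Lambda$, and $B(u)$ is a $\Lambda$-module.

Kneissler \cite{K1} found a second effect of this kind, which involves four legs and which he named square-tunnelling. He works in the quotient $\hat B(u)$ in which certain elements $x_1,x_2,\ldots$ of $\Lambda$ act as zero. There a ladder with four rungs may be exchanged with a ladder with two rungs, provided that they are strongly connected (\cite{K1}, Theorem 2) or that all legs have the same colour (\cite{K1}, Theorem 3). The first condition excludes ladders that are joined only by a tree attached to one end of each. He asked whether the relation can fail in the remaining case (\cite{K1}, Question 2.5).

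We show that it cannot, and we strengthen it in three further ways. First, we obtain relations in $B(u)$ itself. Second, the object that travels may be built from any four-legged graph of mixed symmetry, with any number of loops. Third, tunnelling also takes place between a ladder and a single edge, as long as the relevant smoothings of that edge are connected. The last statement has consequences for the space of four-legged graphs in all degrees. We also prove that the list of ladder relations valid in all graphs is now complete for $\hat B(u)$.

The closest earlier result in $B(u)$ is equation (39) of \cite{K1}. It is the case of our Theorem \ref{t2} in which two ladders are joined by an edge, symmetrised in two further legs. Ladder identities of this kind lie behind the relations in $\Lambda$ given in \cite{K2} and \cite{V1} and the dimension bounds of \cite{K3}; a recent account is \cite{KS}. Treating rungs as commuting variables is in the spirit of these papers. The commutation argument behind (\ref{van}) and (\ref{cyc}) comes from section 4.3 of \cite{K1}, and the sliding argument in section \ref{sedge} imitates Vogel's construction of the action of $\Lambda$. We do not use the long computation of \cite{K1}. Nor do we address the question whether graphs with an odd number of legs vanish, for which see \cite{Ku}.

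\section{Results}

All spaces are over $\Q$. As in \cite{K1}, $B(u)$ is spanned by the connected graphs with at least one trivalent vertex whose legs are coloured according to the partition $u$. If the legs are numbered from $1$ to $n$, we write $F(n)$. The algebra $\Lambda$ is the antisymmetric part of $F(3)$.

We write graphs as formulas. Small letters label legs, $\langle a,b\rangle$ is an edge without trivalent vertices, and $\langle a,[b,c]\rangle$ is a trivalent vertex. Two legs labelled $\eps$ are glued together. Legs that carry the same capital letter $X$, $Y$ or $Z$ are averaged over their permutations. Then (AS) and (IHX) become the rules of a Lie algebra with an invariant scalar product. This is only a notation: no actual Lie algebra enters the proofs before section \ref{ssharp}.

Adding a rung is the operation $\Psi(a\otimes b)=[a,\eps]\otimes[\eps,b]$. The $n$-ladder and its symmetrisation are
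\[
L_n(a,b;c,d)=\langle\Psi^n(a\otimes b),c\otimes d\rangle,\qquad
\ell_n(a,b;c,d)=\tfrac12\big(L_n(a,b;c,d)+L_n(b,a;c,d)\big).
\]
Vogel's elements of $\Lambda$ are $x_n=L_n([\eps,a],b;\eps,c)$. One has $x_1=2t$ and $x_2=t^2$, where $t$ is the triangle, and $\hat B(u)=B(u)/\sum_{n\ge1}x_nB(u)$. For $n\ge2$ the difference $\ell_n-L_n$ is a multiple of $t$, so the symmetrisation is invisible in $\hat B(u)$.

\begin{definition}
An element $M\in F(4)$ is {\sl mixed} if
\[
M(a,b;c,d)=M(b,a;c,d)=M(c,d;a,b)\quad\mbox{and}\quad M(X,X;X,d)=0.
\]
For mixed $M$ we put
\begin{align*}
\bar M(a,b;c,d)&=\tfrac13\big(M(a,d;b,c)-M(a,c;b,d)\big), & w(M)&=\bar M([a,\eps],\eps;c,b),\\
M'&=\Psi M-w(M)\,\ell_1, & M''&=(\Psi-2t)M'.
\end{align*}
Here $\Psi$ adds a rung between the first two legs. Lemma \ref{four} shows that $w(M)\in\Lambda$.
\end{definition}

The mixed elements and their permutations span the whole isotypic component of type $(2,2)$ of the $S_4$-module $F(4)$. The simplest examples are $\ell:=\ell_1$ and $k:=\ell_3-t\ell_2$. With $\kappa:=\frac23(t^3-x_3)$ we shall find
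\[
\begin{array}{lll}
w(\ell)=-t,\quad & \ell'=\ell_2+t\ell_1, & \ell''=\ell_3-t\ell_2-2t^2\ell_1,\\[2pt]
w(k)=\kappa, & k'=\ell_4-t\ell_3-\kappa\ell_1,\quad & k''=\ell_5-3t\ell_4+2t^2\ell_3-\kappa\ell_2+2t\kappa\ell_1.
\end{array}
\]

\begin{definition}
A {\sl frame} $D$ is a connected $u$-coloured graph that has, besides its univalent and trivalent vertices, two four-valent vertices with numbered ends, called {\sl boxes}. We write $D(U,V)$ for the result of putting $U$ into the first box and $V$ into the second, and $D_{a,b}:=D(\ell_a,\ell_b)$.
\end{definition}

\begin{theorem}[Square-tunnelling modulo $t$]\label{t1}
For every frame $D$ and every mixed $M$,
\[
D(M',\ell')\equiv D(\ell',M')\pmod{tB(u)}.
\]
In particular $D_{4,2}-D_{2,4}\equiv\frac23x_3\,(D_{2,1}-D_{1,2})$ modulo $tB(u)$.
\end{theorem}

Hence $D_{4,2}=D_{2,4}$ in $\hat B(u)$ for all frames and all colourings, which settles Question 2.5 of \cite{K1}. The multiple of $t$ is given explicitly in Proposition \ref{main}. One more rung on each side makes it disappear.

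\begin{theorem}[Exact tunnelling]\label{t2}
For every frame $D$ and every mixed $M$ we have $D(M'',\ell'')=D(\ell'',M'')$ in $B(u)$.
\end{theorem}

Next we dispense with the additional rungs in the first box. This requires the following combination of the three {\sl pairings} of four legs, which has the symmetries of a mixed element:
\[
e(a,b;c,d)=\tfrac12\langle a,c\rangle\langle b,d\rangle+\tfrac12\langle a,d\rangle\langle b,c\rangle-\langle a,b\rangle\langle c,d\rangle .
\]

\begin{definition}
An element $\pi\in\Q[S_4]$ is {\sl admissible} for $D$ if every pairing that occurs in $\pi e$ leaves $D$ connected when it is put into the first box.
\end{definition}

For example, $\pi=1$ is admissible if three ends of the first box are joined outside that box. The operation $M\mapsto\bar M$ is admissible as soon as the first two ends are so joined, because
\[
\bar e=\tfrac12\big(\langle a,c\rangle\langle b,d\rangle-\langle a,d\rangle\langle b,c\rangle\big).
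\]
Note that $\bar\ell=\frac12\langle[a,b],[c,d]\rangle$ consists of a single inner edge.

\begin{theorem}[Tunnelling to an edge]\label{t3}
If $M$ is mixed and $\pi$ is admissible for $D$, then in $B(u)$
\[
D(\pi M,\ell'')=D(\pi\ell,M'')+D\big(\pi e,\;w(M)\ell''+tM''\big).
\]
\end{theorem}

\begin{corollary}\label{c1}
In $\hat B(u)$ we have $D_{a+2,b}=D_{a,b+2}$ for all $a,b\ge2$. If $1$ is admissible for $D$, this also holds for $a=1$ and $b\ge3$.
\end{corollary}

The second box can be hidden inside an element of $\Lambda$. Put
\[
\omega=w(\ell'')=\tfrac83t^3-\tfrac23x_3,\qquad \mu(M)=w(M''),\qquad \nu(M)=\omega\,w(M)+t\,\mu(M).
\]

\begin{corollary}\label{c2}
Let $D$ be a connected $u$-coloured graph with only one box and at least one trivalent vertex. If $M$ is mixed and $\pi$ is admissible, then in $B(u)$
\[
\omega\,D(\pi M)=\mu(M)\,D(\pi\ell)+\nu(M)\,D(\pi e).
\]
\end{corollary}

In a simple Lie algebra with Vogel parameters $\alpha,\beta,\gamma$ one has the cubic relation $k=-(\alpha\beta+\beta\gamma+\gamma\alpha)\ell+\alpha\beta\gamma\,e$ (see \cite{V1}, \cite{V2}). For $M=k$ the corollary says that $\omega$ times this relation follows from (AS) and (IHX) wherever all its terms are connected.

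\begin{corollary}\label{c3}
Every mixed $M\in F(4)$ satisfies
\[
\nu(k)\,M=\nu(M)\,k+\big(\kappa\,\mu(M)-\mu(k)\,w(M)\big)\,\ell .
\]
So the module of mixed elements, divided by $\Lambda\ell+\Lambda k$, is annihilated by the single non-zero element $\nu(k)\in\Lambda$ of degree $6$.
\end{corollary}

Finally we ask whether there are further relations between two ladders. Call a polynomial $P=\sum_{a,b\ge1}c_{ab}\,x^ay^b$ {\sl universal} if $\sum c_{ab}D_{a,b}=0$ for all frames. Give $x,y,t$ degree $1$ and $\kappa$ degree $3$. For $M=k$, Theorem \ref{t2} says that
\[
P_8=xy(x-2t)(y-2t)(x-y)\,\delta,\qquad \delta=xy(x+y)+t(x^2+y^2)-t^2(x+y)+\kappa,
\]
is universal.

\begin{theorem}\label{t4}
\begin{itemize}
\item[a)] A polynomial in $xy\,\Q[x,y]$ is universal for the spaces $\hat B(u)$ if and only if it is divisible by $x^2y^2(x^2-y^2)$.
\item[b)] A polynomial in $xy\,\Q[t,\kappa,x,y]$ of degree at most $10$ is universal for the spaces $B(u)$ if and only if it is divisible by $P_8$.
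\end{itemize}
\end{theorem}

By a), admissibility cannot be dropped from Theorem \ref{t3}. By b), no exact relation between two ladders has smaller degree than that of Theorem \ref{t2}. We have not been able to decide the following.

\begin{question}
Does the case $a=1$ of Corollary \ref{c1} extend to $b=2$?
\end{question}

\section{The local relations}

We allow disconnected graphs in intermediate steps, but elements of $\Lambda$ will be moved only within connected graphs. Every $n$-legged graph $U$ is {\sl invariant} (\cite{K1}, Lemma 3.1):
\[
\sum_i U(a_1,\ldots,[c,a_i],\ldots,a_n)=0.
\]
We refer to this as invariance under $c$. Let $\Psi_{ij}$ add a rung between the legs $i$ and $j$. Take $c=\eps$, replace $a_i$ by $[a_i,\eps]$, and recall that a bubble equals $2t$. For $U\in F(n)$ and each $i$ we get
\begin{equation}\label{cas}
\sum_{j\ne i}\Psi_{ij}U=2t\,U .
\end{equation}
Adding and subtracting these equations gives
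\begin{equation}\label{cas2}
\Psi_{12}=\Psi_{34}\ \mbox{ on }F(4),\qquad \Psi_{12}+\Psi_{13}+\Psi_{23}=t+\Psi_{45}\ \mbox{ on }F(5).
\end{equation}

A graph with two distinguished legs will be treated as a matrix; products and traces are formed by gluing. Thus $(a\otimes b)c=a\langle b,c\rangle$, and $\ad a:=[a,\eps]\otimes\eps$ is the antisymmetric matrix $c\mapsto[a,c]$. We write $a\cdot b=\frac12(a\otimes b+b\otimes a)$ and $a\wedge b=a\otimes b-b\otimes a$, and use braces for the anticommutator. An element $U\in F(4)$ acts on matrices by $\langle U(a\otimes b)d,c\rangle=U(a,b;c,d)$. This action commutes with $[\ad c,\,\cdot\,]$ by invariance, and with $\Psi$ by (\ref{cas2}). For any matrix $N$ and any symmetric matrix $A$,
\begin{gather*}
\Psi N=\ad\eps N\ad\eps,\qquad \Psi(a\otimes b)=\ad a\,\ad b,\qquad \Psi(a\wedge b)=\ad{[a,b]},\qquad \Psi\ad a=t\,\ad a,\\
\{X\cdot X,\ad c\}=X\wedge[X,c],\qquad \Psi\{A,\ad c\}=\ad{(\Psi A)c}.
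\end{gather*}
On antisymmetric matrices we therefore have $\Psi^2=t\Psi$, $\bar\ell=-\Psi$ and $\bar e=1$.

Let $M$ be mixed. Then $M$ and $\bar M$ are self-adjoint, and the cyclic sum of $M$ over any three legs vanishes. In particular $M(X,c;X,d)=-\frac12M(X,X;c,d)$. Splitting $M$ into its parts symmetric and antisymmetric in $a,c$, we obtain
\begin{equation}\label{split}
M(a,b;c,d)=-\tfrac12M(a,c;b,d)-\tfrac32\bar M(a,c;b,d).
\end{equation}
It follows that $M(X,X;Y,Y)=-2\bar M(X,Y;X,Y)$, so $\bar M$ determines $M$.

\begin{lemma}\label{four}
Let $M$ be mixed and $w=w(M)$.
\begin{itemize}
\item[a)] $w\in\Lambda$ and $\bar M\ad a=w\,\ad a$. Hence $\bar M\bar\ell=\bar\ell\bar M=w\bar\ell$.
\item[b)] $G:=3M'-4tM$ is symmetric in all four legs.
\item[c)] $M''$ and $k$ are mixed, $w(\ell)=-t$ and $w(k)=\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
a) The element $\bar M$ has the symmetries of a curvature tensor, including the Bianchi identity. So $\bar M(a,f;g,b)=-\frac12\bar M(f,g;a,b)$ whenever an antisymmetric matrix is substituted for $f\otimes g$. Invariance of $\bar M(a,\eps;c,b)$ under $\eps$ therefore reads
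\[
-w(a,b,c)+\tfrac12w(c,a,b)+\tfrac12w(b,c,a)=0.
\]
Thus $3w$ equals the cyclic sum of $w$. Since $w$ is antisymmetric in $b,c$, it is totally antisymmetric. The formula for $\bar M\ad a$ restates the definition of $w$.

b) By (\ref{split}) and a),
\[
(\Psi_{13}M)(a,b;c,d)=-\tfrac12(\Psi M)(a,c;b,d)+\tfrac32w\,\bar\ell(a,c;b,d),
\]
and similarly for $\Psi_{14}$. Now (\ref{cas}) gives
\[
(\Psi M)(X,X;Y,Y)-(\Psi M)(X,Y;X,Y)=\big(2tM+\tfrac32w\ell\big)(X,X;Y,Y).
\]
For a mixed element, the corresponding difference is $\frac32$ times its value at $(X,X;Y,Y)$. So $G=3\Psi M-4tM-3w\ell$ satisfies $G(X,X;Y,Y)=G(X,Y;X,Y)$. As $G$ is symmetric within both pairs of legs and under their exchange, it equals its total symmetrisation.

c) By b) and (\ref{cas}) with $i=4$, the element $(3\Psi-2t)G$ is mixed. It equals $9M''+8t^2M-12tw\ell$, so $M''$ is mixed. From $\bar\ell=-\Psi$ we get $w(\ell)=-t$, and then $k=\ell''+2t^2\ell$ is mixed. Finally $k=L_3-tL_2$, because $\Psi^3=t\Psi^2$ on antisymmetric matrices. Hence $w(k)=-\frac23(x_3-tx_2)=\kappa$.
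\end{proof}

From now on $M$ is a fixed mixed element and $w=w(M)$. For a symmetric matrix $A=a\cdot b$, let $\Sigma_M(A,c)$ be the average of $\{MA,\ad c\}$ over the permutations of $a,b,c$. The tunnelling relations rest on the following two identities in $F(5)$.

\begin{proposition}\label{five}
For symmetric $A$ we have
\begin{align}
\{MA,\ad c\}&=\Sigma_M(A,c)+\bar M\{A,\ad c\}+\tfrac43\,\ad{(MA)c},\label{I}\\
(\bar M-w)\{\Psi A,\ad c\}&=t\{MA,\ad c\}-t\bar M\{A,\ad c\}-\ad{(M'A)c}.\label{II}
\end{align}
\end{proposition}

\begin{proof}
Let $A=X\cdot X$. We compare the entries $\langle\,\cdot\;g,f\rangle$ and write $\Alt\phi=\phi(f,g)-\phi(g,f)$. The three elements
\[
m_1=M(X,[X,g];f,c),\quad m_2=M(X,c;f,[X,g]),\quad m_3=M(X,f;c,[X,g])
\]
have sum zero. Invariance of $M(X,X;f,c)$ under $g$ and of $M(X,f;c,g)$ under $X$ gives
\begin{align*}
\Alt M(X,X;f,[c,g])&=2M(X,X;c,[g,f])-2\Alt m_1,\\
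\Alt(m_3-m_1)&=-\Alt M(X,f;[X,c],g).
\end{align*}
Subtract $\Alt m_2$ from the first equation, use $-2m_1-m_2=m_3-m_1$, and insert the second. In matrix form the result is
\[
\{MA,\ad c\}-\{M(X\cdot c),\ad X\}=2\,\ad{(MA)c}+\tfrac32\bar M(X\wedge[X,c]).
\]
The left side equals $\frac32\big(\{MA,\ad c\}-\Sigma_M(A,c)\big)$. This proves (\ref{I}).

For (\ref{II}) put $H=\Psi A$ and $v=(MH)X$, and abbreviate $\Sigma_M(A,X)$ by $\Sigma_M$. Then $\Sigma_\ell=\{H,\ad X\}$. The element $G$ of Lemma \ref{four} satisfies $(GA)X=3v$. Since $G$ is totally symmetric, its invariance says $(GA)\ad X=\ad v$. Hence $\{GA,\ad X\}=2\ad v$, that is,
\[
3\{MH,\ad X\}=4t\Sigma_M+3w\Sigma_\ell+2\ad v .
\]
On the other hand, (\ref{cas2}) gives $3\Sigma_M(H,X)=(t+\Psi)\Sigma_M=t\Sigma_M+\ad v$. So (\ref{I}), applied to $H$ and $X$, yields
\[
3\{MH,\ad X\}=t\Sigma_M+3\bar M\Sigma_\ell+5\ad v .
\]
Comparing, we get $(\bar M-w)\Sigma_\ell=t\Sigma_M-\ad v$. In polarised form this is
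\[
(\bar M-w)\Sigma_\ell(A,c)=t\Sigma_M(A,c)-\tfrac13\,\ad{(GA)c}.
\]
By (\ref{I}) for $\ell$ we have $\Sigma_\ell(A,c)=\{\Psi A,\ad c\}-\frac13\ad{(\Psi A)c}$, and $\bar M-w$ kills the last term. We eliminate $\Sigma_M(A,c)$ by (\ref{I}) as well. Since $\frac13G+\frac43tM=M'$, this gives (\ref{II}).
\end{proof}

\section{Relations in $F(6)$}

\subsection{Rungs as variables}

Let $A=X\cdot X$, $B=Y\cdot Y$, $C=Z\cdot Z$, and
\[
E=AB-BA,\qquad T=AB+BA,\qquad \tau=\tr(TC)=2\langle X,Y\rangle\langle Y,Z\rangle\langle Z,X\rangle .
\]
These are combinations of six-legged graphs, and $\tau$ is merely another way of writing $T$. We let the following commuting operators act on them:
\begin{itemize}
\item $x$ and $p$ replace $A$ by $\Psi A$ and $MA$, respectively;
\item $y$ and $q$ replace $B$ by $\Psi B$ and $MB$;
\item $z$, $r$ and $\bar r$ apply $\Psi$, $M$ and $\bar M$ to the remaining two legs.
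\end{itemize}
The graph $AB$ consists of three edges, which join the three pairs of legs in a triangle. A monomial makes it connected as soon as it contains letters from two of the three groups. This is the case in all numbered relations of this subsection.

\begin{lemma}\label{six}
The following relations hold:
\begin{align}
(p-q)zE=(x-y)zE&=0,\label{adj}\\
(p-q)(x-z)(y-z)\tau=(x-y)(x-z)(y-z)\tau&=0,\label{van}\\
\big(p(y^n-z^n)+q(z^n-x^n)+r(x^n-y^n)\big)\tau&=0\qquad(n\ge1),\label{cyc}\\
(x-y)\bar rE&=(xq-yp)E,\label{bar}\\
y(y+t)(p-\bar r)E&=y(q-w)(x+z)E.\label{key}
\end{align}
\end{lemma}

\begin{proof}
The operator $M$ is self-adjoint and commutes with $[\ad c,\,\cdot\,]$. Therefore $p-q$ kills both
\[
\tr(A[\ad c,B])=-\tr(E\ad c)=-2\langle X,Y\rangle\langle[X,Y],c\rangle
\quad\mbox{and}\quad \tr(A[\ad Z,[\ad Z,B]])=z\tau-\theta,
\]
where $\theta=-2\langle X,[Y,Z]\rangle^2$. The same is true of $x-y$, which is the case $M=\ell$. As $zE=\langle X,Y\rangle\ad{[X,Y]}$, we have (\ref{adj}).

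Both $\tau$ and $\theta$ are symmetric in $X,Y,Z$, so
\[
(p-q)\theta=(p-q)z\tau,\qquad (q-r)\theta=(q-r)x\tau,\qquad (r-p)\theta=(r-p)y\tau .
\]
The sum of these equations is (\ref{cyc}) for $n=1$. For $M=\ell$ the second one reads $(y-z)\theta=(y-z)x\tau$. Using it to eliminate $\theta$ from the first one, we get (\ref{van}).

Now let $V=(p-q)(y-z)\tau=-(r-q)(x-y)\tau$ and $h(y,z)=(y^n-z^n)/(y-z)$. The left side of (\ref{cyc}) is $\big(h(y,z)-h(y,x)\big)V$. This is a multiple of $(x-z)V$, which vanishes by (\ref{van}).

For the last two relations we substitute $[\ad X,B]=2[X,Y]\cdot Y$ for $A$, and $X$ for $c$, in Proposition \ref{five}. We have
\[
\{[\ad X,B],\ad X\}=[\ad X^2,B]=xE,\qquad \ad{[\ad X,B]X}=zE .
\]
So (\ref{I}), and the same equation with $X$ and $Y$ exchanged, become
\begin{align*}
xqE&=2\Sigma_M([X,Y]\cdot Y,X)+x\bar rE+\tfrac43qzE,\\
-ypE&=-2\Sigma_M([X,Y]\cdot X,Y)-y\bar rE-\tfrac43pzE .
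\end{align*}
In their sum the terms $\Sigma_M$ cancel by symmetry, and the last terms cancel by (\ref{adj}). This is (\ref{bar}). Equation (\ref{II}) becomes
\[
\big(x(y+t)\bar r-wxy-txq+y(q-w)z\big)E=0 .
\]
Subtracting $y+t$ times (\ref{bar}), we obtain (\ref{key}).
\end{proof}

We put
\[
\Delta=(p-w)(y+t)-(q-w)(x+t)=(p-q)(y+t)-(x-y)(q-w).
\]
This polynomial is chosen so that
\begin{align*}
xy\Delta\,AB&=(M'A)(\ell'B)-(\ell'A)(M'B),\\
xy(x-2t)(y-2t)\Delta\,AB&=(M''A)(\ell''B)-(\ell''A)(M''B).
\end{align*}

\begin{proposition}\label{main}
The element $z\Delta\,AB$ lies in $F(6)$, and
\[
xy\Delta\,AB=2t\,z\Delta\,AB,\qquad xy(x-2t)(y-2t)\Delta\,AB=0 .
\]
\end{proposition}

\begin{proof}
The terms $wt$ cancel in $\Delta$, so every monomial of $z\Delta$ gives connected graphs. We treat the two halves of $AB=\frac12(E+T)$ separately.

By (\ref{adj}), $z\Delta E=0$. By (\ref{bar}), $(x-y)(p-\bar r)E=x(p-q)E$. Multiplying (\ref{key}) by $x-y$ and using (\ref{adj}) again, we find $xy\Delta E=0$. This proves both equations for $E$.

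For $T$ let $E_\eps=[[\ad\eps,A],B]=\ad\eps AB-A\ad\eps B-B\ad\eps A+BA\ad\eps$. Multiplying out gives
\[
\tr\big(E_\eps\{C,\ad\eps\}\big)=\tr\big(\{E_\eps,\ad\eps\}C\big)=(2t-x-y+z)\tau,
\]
where for the moment $2t$ stands for a bubble on an edge. Take (\ref{II}) with $C,\eps$ in place of $A,c$, multiply it by the matrix $(x-y)E_\eps$, and form the trace. The last term of (\ref{II}) contributes nothing, because $x-y$ kills $\tr(E\ad c)$. We move $\bar M$ onto $(x-y)E_\eps$, which by (\ref{bar}) turns it into $(xq-yp)E_\eps$. The result is a relation between connected graphs:
\[
(2t-x-y+z)\Big((xq-yp)(z+t)-(x-y)(wz+tr)\Big)\tau=0 .
\]
By (\ref{cyc}) we may replace $-(x-y)r$ by $p(y-z)+q(z-x)$. The large bracket then becomes $-z\Delta$, so
\[
z(x+y-z-2t)\Delta\tau=0 .
\]
By (\ref{van}) we also have $(x-z)(y-z)\Delta\tau=0$. The sum of these two equations is $(xy-2tz)\Delta\tau=0$, which is the first claim. The second follows, because modulo $xy-2tz$
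\[
xy(x-2t)(y-2t)=(xy-2tx)(xy-2ty)\equiv4t^2(x-z)(y-z).\qedhere
\]
\end{proof}

\subsection{The square-tunnelling relation}

To pass to arbitrary frames we clear a path between the boxes, as in \cite{K1}.

\begin{lemma}\label{push}
For every frame $D$ there are frames $D_i$, in each of which an edge joins the two boxes, such that $D(U,V)=\sum\pm D_i(U,V)$ for all four-legged graphs $U,V$, connected or not. If $\pi$ is admissible for $D$, then it is admissible for all $D_i$.
\end{lemma}

\begin{proof}
Choose a shortest path from the first box to the second. If it contains trivalent vertices, consider the last of them. By invariance of $V$, the edge that meets the path there can be reattached, with signs, to the other three ends of the second box. In each of the three terms the path is shorter, so we conclude by induction. Each step replaces a connected five-legged piece outside the first box by another connected piece. It therefore preserves connectivity, whatever the first box contains.
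\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
By Lemma \ref{push} we may assume that an edge joins the boxes. The elements $M',\ell',M'',\ell''$ are fixed by the Klein four-group, which is transitive on the legs. So it does not matter which ends this edge uses.

Hence $D(M',\ell')-D(\ell',M')$ is the image of $xy\Delta\,AB$ under the $\Lambda$-linear map $F(6)\to B(u)$ that glues on the rest of $D$. The same map sends $xy(x-2t)(y-2t)\Delta\,AB$ to $D(M'',\ell'')-D(\ell'',M'')$. Now apply Proposition \ref{main}. For the special case in Theorem \ref{t1}, note that $k'\equiv\ell_4+\frac23x_3\ell_1$ and $\ell'\equiv\ell_2$ modulo $t$.
\end{proof}

\subsection{The element $W$}

Theorem \ref{t3} concerns the matrix $(MA)(\ell''B)-(\ell A)(M''B)$. Written as an element of $F(6)$, it is
\[
K(a,b,c\,|\,d,f,g)=M\big(a,b;c,\ell''(f\cdot g)d\big)-\ell\big(a,b;c,M''(f\cdot g)d\big).
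\]
It is symmetric in $a,b$ and in $f,g$, and it vanishes when either triple of legs is symmetrised. We abbreviate the triple $d,f,g$ by $\xi$ and put $R=w\ell''+tM''$.

The next proposition provides a connected element that behaves like the disjoint union of $R$ and an edge $\langle a,b\rangle$.

\begin{proposition}\label{W}
There is an element $W(a,b\,|\,c,d,f,g)\in F(6)$, symmetric in $a,b$ and mixed in the last four legs, such that
\begin{gather}
K(a,b,c\,|\,\xi)=\tfrac12W(a,c\,|\,b,\xi)+\tfrac12W(b,c\,|\,a,\xi)-W(a,b\,|\,c,\xi),\label{W1}\\
W([h,a],b\,|\,c,\xi)+W(a,[h,b]\,|\,c,\xi)=0,\label{W2}\\
W(a,\eps\,|\,\eps,d,f,g)=R(a,d;f,g).\label{W3}
\end{gather}
\end{proposition}

We shall use Schur--Weyl duality and the following facts about Jucys--Murphy elements (see \cite{OV}). Suppose that a vector has type $\lambda$ under $S_{n-1}$. Then $\sum_{i<n}(i\;n)$ acts on each of its $S_n$-isotypic components by the content of the box that is added to $\lambda$. Consequently the sum of all $3$-cycles of $S_n$ acts on a vector of type $\lambda\vdash n$ by $c_2(\lambda)-\binom n2$, where $c_2(\lambda)$ is the sum of the squares of the contents of $\lambda$.

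\begin{proof}
{\sl Step 1: a solution of (\ref{W1}).} In this step the legs $f,g$ are omitted from the notation. For any $W$ that is symmetric in $a,b$ and in $c,d$, let $\partial W$ denote the right side of (\ref{W1}):
\[
\partial W(X,X,c\,|\,d)=W(X,c\,|\,X,d)-W(X,X\,|\,c,d).
\]
Multiplied by $y-2t$, equation (\ref{key}) says
\[
[MA,\ell''B]-[\ell A,M''B]=\bar M[A,\ell''B]-\bar\ell[A,M''B].
\]
Since $[A,N]=X\wedge NX$ for symmetric $N$, this means
\begin{equation}\label{K}
K(X,X,c\,|\,d)-K(X,X,d\,|\,c)=\tfrac23\big(K(X,d,c\,|\,X)-K(X,c,d\,|\,X)\big).
\end{equation}
Every $\partial W$ satisfies (\ref{K}) too: both sides are then $W(X,c\,|\,X,d)-W(X,d\,|\,X,c)$.

Write the symmetrisation of $K$ in $c,d$ as $K_++K_-$, where $K_+$ is even and $K_-$ is odd under the exchange of the pairs $a,b$ and $c,d$. The total symmetrisation of $K_+$ in these four legs vanishes, so $K_+$ is mixed. Put $W_0=-\frac23K_+-K_-$. Then
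\[
\partial W_0(X,X,Z\,|\,Z)=(K_++K_-)(X,X,Z\,|\,Z).
\]
So $K_1=K-\partial W_0$ is antisymmetric in $c,d$. Polarising $K_1(X,X,X\,|\,d)=0$, we obtain $K_1(X,c,d\,|\,X)=\frac12K_1(X,X,c\,|\,d)$. Now (\ref{K}) for $K_1$ reads $2K_1=-\frac23K_1$. Hence $K=\partial W_0$.

\smallskip
{\sl Step 2: $K$ has no component of type $(3,3)$.} By Schur--Weyl duality we must show that $K$ vanishes on the $SL_2$-invariants of $(\Q X+\Q Y)^{\otimes6}$. In each triple of legs, $K$ factors through the Schur functor of type $(2,1)$, which is two-dimensional here. So there is just one invariant to check, and its value is
\[
K(X,X,Y\,|\,X,Y,Y)-K(Y,Y,X\,|\,Y,X,X)=\chi(M,\ell'')+\chi(M'',\ell),
\]
where $\chi(M,U)=\langle(MA)Y,(UB)X\rangle-\langle(MB)X,(UA)Y\rangle$.

Let $U$ be $\ell$ or $\ell''$. It is mixed, and it is a polynomial $U(\Psi)$ without constant term. By (\ref{cyc}),
\[
\big(pU(y)-pU(z)-rU(y)\big)\tau=\big(qU(x)-qU(z)-rU(x)\big)\tau .
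\]
Substitute $X\cdot Y$ for $C$. Mixedness gives $(UA)X=0$ and $U(X\cdot Y)X=-\frac12(UA)Y$. The same holds for $M$, and with $X$ and $Y$ exchanged. So each of the three signed terms on the left equals $\langle(MA)Y,(UB)X\rangle$, and each on the right equals $\langle(MB)X,(UA)Y\rangle$. Thus $\chi(M,U)=0$. This holds for every mixed $M$, in particular for $M''$.

\smallskip
{\sl Step 3: making the solution mixed.} Since $K(a,b,c\,|\,Y,Y,Y)=0$, equation (\ref{W1}) shows that $W_0(a,b\,|\,c,Y,Y,Y)$ is symmetric in $a,b,c$. This element lies in $\Q[S_6]K$, so it has no component of type $(3,3)$. By the Clebsch--Gordan decomposition $S^3\otimes S^3\cong(S^4\otimes S^2)\oplus S_{(3,3)}$, it has the form $\Omega(a,b,c,Y,Y,Y)$, with $\Omega\in F(6)$ symmetric in the first four and in the last two legs.

Put $W=W_0-\Omega$. As $\partial\Omega=0$, equation (\ref{W1}) still holds, and now $W(a,b\,|\,c,Y,Y,Y)=0$. Polarisation gives $W(a,b\,|\,Z,Z,Y,Y)=-2W(a,b\,|\,Z,Y,Z,Y)$, which is symmetric in $Y$ and $Z$. So $W$ is mixed in its last four legs.

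\smallskip
{\sl Step 4: proof of (\ref{W2}).} Let $I(h,a,b\,|\,c,\xi)\in F(7)$ be the left side of (\ref{W2}), with the legs numbered $1$ to $7$ in this order. It is symmetric in $a,b$, and $I(X,X,X\,|\,c,\xi)=0$. So $I$ has type $(2,1)$ in the first three legs. In the last four it has type $(2,2)$.

Let $h\xi$ denote the sum of the three ways of applying $[h,\,\cdot\,]$ to a leg of $\xi$. Use the invariance of $M(X,X;Z,Z)$ under $\ell''(f\cdot g)d$, and that of $\ell(X,X;Z,Z)$ under $M''(f\cdot g)d$. Together with the invariance of $\ell''$ and $M''$, this gives
\[
K(X,X,Z\,|\,Z\xi)+K(Z,Z,X\,|\,X\xi)=0 .
\]
Insert (\ref{W1}), and use the invariance of $W$ in the form
\[
W(a,b\,|\,c,h\xi)=-I(h,a,b\,|\,c,\xi)-W(a,b\,|\,[h,c],\xi).
\]
The two terms $\pm W(X,Z\,|\,[X,Z],\xi)$ cancel. Since $I(Z,X,Z\,|\,\cdot)=-\frac12I(X,Z,Z\,|\,\cdot)$, we are left with
\[
\tfrac32\big(I(Z,X,X\,|\,Z,\xi)+I(X,Z,Z\,|\,X,\xi)\big)=0 .
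\]
In other words, the average of $I$ vanishes over the group generated by $(2\;3)$ and the Klein four-group of the legs $1,\ldots,4$. This group fixes the component of $I$ of type $(2,2)$ in these four legs. So that component is zero.

For $i\le3<j$ put $J_j=\sum_{m\le3}(m\;j)$ and $J'_i=\sum_{m>3}(i\;m)$. The boxes that can be added to $(2,1)$ have contents $2,0,-2$, and we have just excluded $0$. Hence $J_4^2I=4I$. The Klein four-group of the last four legs fixes $I$, so $J_j^2I=4I$ for all $j>3$. The boxes that can be added to $(2,2)$ have contents $\pm2$, so $(J_i')^2I=4I$ for all $i\le3$.

Now sort the $3$-cycles of $S_7$ by the number of their entries in $\{1,2,3\}$. The four partial sums act on $I$ as follows:
\[
\begin{array}{c|c|c|c}
\mbox{three entries}&\mbox{two entries}&\mbox{one entry}&\mbox{no entry}\\ \hline
\rule{0pt}{11pt}2-3=-1&\sum_j(J_j^2-3)=4&\sum_i((J_i')^2-4)=0&2-6=-4
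\end{array}
\]
Their total is $-1$. So every type $\lambda\vdash7$ that occurs in $I$ has $c_2(\lambda)=20$. Up to conjugation, which preserves $c_2$, the partitions of $7$ are
\[
(7),\ (6,1),\ (5,2),\ (5,1,1),\ (4,3),\ (4,2,1),\ (4,1,1,1),\ (3,3,1).
\]
Their values of $c_2$ are $91,56,31,35,16,19,28,11$. Therefore $I=0$.

\smallskip
{\sl Step 5: proof of (\ref{W3}).} Put
\[
W_1(a,d;f,g)=W(a,\eps\,|\,\eps,d,f,g),\qquad W_2(a,b;f,g)=W(a,b\,|\,\eps,\eps,f,g).
\]
As operators on symmetric matrices,
\[
\ell''M-M''\ell=\Psi(\Psi-2t)(tM+w\Psi)=R .
\]
We glue pairs of legs in (\ref{W1}) in three ways.

Gluing $f$ to $g$ kills $K$, because $\ell''$ and $M''$ contain the factor $\Psi-2t$. So $\partial W_2=0$, which means that $W_2$ is totally symmetric.

Gluing $c$ to $d$ gives $R(X,X;f,g)=W_1(X,X;f,g)-W_2(X,X;f,g)$. For $f=g=X$ the first two terms vanish by mixedness. Hence $W_2=0$.

Gluing $c$ to $f$ now gives $W_1(X,g;X,d)=-\frac12R(X,X;d,g)=R(X,g;X,d)$. Thus $W_1-R$ is antisymmetric in its first and third legs. It is also symmetric in its third and fourth legs. These two transpositions are conjugate in the group they generate, so $W_1=R$.
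\end{proof}

\subsection{Tunnelling to an edge}\label{sedge}

\begin{proof}[Proof of Theorem \ref{t3}]
By Lemma \ref{push} we may assume that an edge joins the boxes. The Klein four-group fixes $M,\ell,e,M'',\ell''$. So we may also assume that this edge is attached as in the definition of $K$, and that $\pi$ permutes only the other three ends of the first box. Then $D(\pi M,\ell'')-D(\pi\ell,M'')$ is obtained by gluing the rest of $D$ to $\pi K$.

We draw $W(a,b\,|\,c,\xi)$ as a box with ends $c,\xi$, together with a marked point on an edge from $a$ to $b$. The three terms of (\ref{W1}) correspond to the three pairings in $e$, with the same coefficients. So our difference is the combination of graphs obtained by putting $\pi e$ into the first box and marking, in each pairing, the arc that does not lead into the joining edge.

By admissibility, each of these graphs is connected even when the mark is ignored. Hence there is a path from the mark to the second box. By (\ref{W2}) and the symmetry of $W$ in $a,b$, the mark may be moved across a trivalent vertex onto either of the other edges. We move it along the path until it lies on an end of the box. Since $W$ and $R$ are mixed, (\ref{W3}) applies at each of the four ends. It removes the mark and leaves $R$ in the box. The result is $D(\pi e,R)$.
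\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Take $M=k$. Modulo $t$ and $x_3$ we have $k\equiv\ell''\equiv\ell_3$, $k''\equiv\ell_5$ and $R\equiv0$. So Theorems \ref{t1} and \ref{t3} give the cases $(a,b)=(2,2)$ and $(1,3)$. Additional rungs may be regarded as part of the frame, and adding them at the second box does not affect admissibility.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Replace a trivalent vertex of $D$ by the expression that defines $w(\,\cdot\,)$, with a second box in place of its argument. This gives a combination of two frames for which $\pi$ is admissible. Filling the second box with a mixed element $V$ amounts to multiplication by $w(V)$. Now apply Theorem \ref{t3} and note that $w(R)=\nu(M)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c3}]
Consider the composition $\bar k\bar M\in F(4)$. Either factor may be regarded as the content of a box. The bar operation is then admissible, because the other factor is connected. Corollary \ref{c2} and Lemma \ref{four} a) give
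\[
\mu(k)w(M)\,\bar\ell+\nu(k)\,\bar M\;=\;\omega\,\bar k\bar M\;=\;\mu(M)\kappa\,\bar\ell+\nu(M)\,\bar k .
\]
The bar operation is injective on mixed elements, so the formula follows. Remark \ref{nz} below shows that $\nu(k)\neq0$.
\end{proof}

\section{Completeness of the ladder relations}\label{ssharp}

The ``if'' parts of Theorem \ref{t4} follow from Corollary \ref{c1} and Theorem \ref{t2}. For the converses we may assume that $P=xyP_0$ is homogeneous. We use only the relation $P(x,y)AB=0$, and evaluate it with weight systems.

\begin{proof}[Proof of Theorem \ref{t4} a)]
The weight system of $\mathfrak{gl}_N$ (see \cite{BN}) expresses a graph by formal products of traces $\Tr$ of words in its legs, with coefficients polynomial in $N$. We put $N=0$. Let $(a|b)$ be the map $c\mapsto acb$ of $\mathfrak{gl}_N$, so that $\ad a=(a|1)-(1|a)$. Then
\[
\Psi(a|b)=\Tr a\,(1|b)+\Tr b\,(a|1)-2\,a\cdot b .
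\]
In particular $\Psi\ad a=0$, so $t$ vanishes. For $H_n=\Psi^n(X\cdot X)$ and $s_i=\Tr X^i$ we obtain
\begin{align*}
H_1&=(X^2|1)-2(X|X)+(1|X^2),\\
H_2&=2s_2(1|1)-2s_1\big((X|1)+(1|X)\big)-4X^2\cdot1+4X\cdot X,\\
H_3&=4H_1-4s_1^2(1|1)+8s_1X\cdot1-4s_2\,1\cdot1,\\
H_4&=4H_2+8s_1^2\,1\cdot1,\qquad H_5=4H_3 .
\end{align*}
So every $\ell_n$ is a combination of $\ell_1$, $\ell_2$ and products of edges $\langle\,\cdot\,,\cdot\,\rangle$ and traces of single legs. Such products vanish under the gluing that defines $x_n$. Hence all $x_n$ vanish together with $t$, and the weight system descends to the spaces $\hat B(u)$.

Every $H_n$ with $n\ge1$ kills $1$. So $x^2(x^2-4)y$ and $xy^2(y^2-4)$ annihilate $AB$ under this weight system. Multiply $P(x,y)AB=0$ by $y(y+2)$, and by either $x(x\pm2)$ or $x^2-4$. This gives
\begin{align*}
P_0(\pm2,2)\;(H_3\pm2H_2)(X)\;(H_3+2H_2)(Y)&=0,\\
P_0(0,2)\;(H_3-4H_1)(X)\;(H_3+2H_2)(Y)&=0 .
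\end{align*}
In each of these matrix products, the coefficient of $(1|1)$ is the product of its coefficients in the two factors, and so it is non-zero. Hence $P_0$ vanishes at $(\pm2,2)$ and $(0,2)$, and by the symmetric argument at $(2,0)$. Being homogeneous, it is divisible by $xy(x^2-y^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4} b)]
For a complex simple Lie algebra $\mathfrak g$, the elements of $\Lambda$ act as scalars. Let $\lambda,\lambda'$ be eigenvalues of $\Psi$ on $S^2\mathfrak g$. The images of the matrices in the $\lambda'$-eigenspace span a non-zero ideal, hence all of $\mathfrak g$. So there are eigenvectors $A,B$ for $\lambda,\lambda'$ with $AB\ne0$. It follows that $P(\lambda,\lambda')=0$.

We use Vogel's decomposition of $S^2\mathfrak g$ (\cite{V2}; see \cite{LM}, section 1). For $\mathfrak{sl}_N$ and $\mathfrak{so}_N$ with $N$ large, the eigenvalues of $\Psi$ are $2t,\alpha,\beta,\gamma$, where $t=\alpha+\beta+\gamma$. Up to order and scale, $(\alpha,\beta,\gamma)$ is $(-2,2,N)$ and $(-2,4,N-4)$, respectively. These four eigenvalues are distinct and non-zero. Applying the previous paragraph to $P_8$ gives $\delta(\alpha,\beta)=0$. With $s=\alpha\beta+\beta\gamma+\gamma\alpha$ this says
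\begin{equation}\label{kap}
\kappa=\alpha\beta\gamma+ts=\alpha^3-t\alpha^2+s(\alpha+t).
\end{equation}

Substitute these expressions for $t$ and $\kappa$ in $P_0$, and let $(x,y)$ be one of $(\alpha,\alpha)$, $(2t,\alpha)$, $(\alpha,2t)$, $(\alpha,\beta)$. We get four homogeneous polynomials in $\alpha,\beta,\gamma$ of degree at most $8$. They vanish on the nine planes that arise from $\alpha+\beta=0$ and $2\alpha+\beta=0$ by permuting the variables. So they vanish identically.

By (\ref{kap}), the functions $t,\kappa,\alpha$ are algebraically independent. The first three substitutions therefore show that $x-y$, $x-2t$ and $y-2t$ divide $P_0$. The functions $t,\alpha,\beta$ are independent too, and $\delta$ is monic of degree one in $\kappa$. So the fourth substitution shows that $\delta$ divides $P_0$. These four factors are pairwise coprime, hence $P_8$ divides $P$.
\end{proof}

\begin{remark}\label{nz}
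For the Lie algebras just used, (\ref{kap}) gives $k''=-s\,\ell''$, and hence $\mu(k)=-s\omega$. So $\nu(k)$ takes the value
\[
\omega(\kappa-ts)=\alpha\beta\gamma\,(t+\alpha)(t+\beta)(t+\gamma),
\]
which is not zero for large $N$.
\end{remark}

\end{document}
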